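\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{palatino}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}

\title{Quasi-Polynomial Time Tomography of Tensor Network States\\ on an Unknown Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

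\begin{document}
\maketitle

\begin{abstract}
Matrix product states and tree tensor network states of small bond dimension can be learned efficiently from copies, provided that the learner is told the ordering of the sites or the tree. Caro, McHugh and Strelchuk (2026) asked whether a suitable network can be recovered from the copies themselves. Cohen (2026) showed how to recover a tree under a gap assumption that makes the tree unique. Without such an assumption, the known algorithms take time exponential in the number $n$ of sites, even for matrix product states of constant bond dimension.

We give a quasi-polynomial time algorithm that needs no gap, injectivity or genericity assumption. Given copies of any state with local dimension and bond dimension at most $\chi$ on an unknown binary tree, it runs in time $(n/\eps)^{\poly(\chi,\log n)}$. It outputs a binary tree, together with a tensor network of bond dimension at most $\chi^6$ on that tree, that is $\eps$-close to the state in trace distance. The result covers matrix product states in an unknown order, and tensor networks on an unknown graph of bounded degree and treewidth.

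The algorithm is a local search over partitions of the sites into clusters of low Schmidt rank. Its analysis rests on a monogamy property of approximate Schmidt rank, which implies that every such cluster is tied to the unknown tree at only $\poly(\chi)$ places.
\end{abstract}

\section{Introduction}

Describing a quantum state of $n$ sites takes exponentially many parameters, so tomography of large systems is possible only for states with additional structure. Limited entanglement is one of the most useful forms of structure. If the sites can be arranged on a line so that every prefix has Schmidt rank at most $\chi$, then the state is a \emph{matrix product state} of bond dimension $\chi$, and has a description of size linear in $n$. Cramer et al.~\cite{Cramer10} and Landon-Cardinal, Liu and Poulin~\cite{LLP10} showed that this description can be learned from copies of the state in polynomial time.

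We study the more general class of tree tensor network states~\cite{SDV06}. Say that a pure state has \emph{width} at most $\chi$ if there is a rooted binary tree, whose leaves are the sites, such that the set of leaves below any node has Schmidt rank at most $\chi$ with the remaining sites. These are exactly the states that have a tensor network of bond dimension $\chi$ on some binary tree. The logarithm of the width is the \emph{Schmidt-rank width} of Van den Nest, D\"ur, Vidal and Briegel~\cite{VDVB07}.

When the tree is given, learning these states is well understood. Bakshi et al.~\cite{Bakshi25} gave an agnostic learner for matrix product states. Caro, McHugh and Strelchuk~\cite{CMS26} extended tomography and agnostic learning to trees and to other graphs, and Cedillo Vayson de Pradenne and Cotler~\cite{CC26} obtained proper agnostic learners for paths and trees. Each of these algorithms takes the graph as part of its input. This is a strong requirement, since a state can have bond dimension $2$ on one tree and $2^{\Omega(n)}$ on another. Accordingly, \cite[Section~1.4]{CMS26} poses the problem of \emph{structure learning}: knowing only that the state has a representation on some tractable graph, find a suitable graph from copies of the state.

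Several special cases have been solved. Bouland, Giurgic\u{a}-Tiron and Wright~\cite{BGW25} locate hidden cuts of Schmidt rank one. For graph states, a good tree can be computed with the rank-width algorithm of Oum and Seymour~\cite{OS06,VDVB07}. The closest work to ours is that of Cohen~\cite{Cohen26}, who recovers the tree under a \emph{gap assumption}: any union of a few subtrees that is not itself a cut of the tree must be far from having Schmidt rank $\chi$. This makes the tree unique, and a greedy merging algorithm then finds it with an optimal number of copies. However, the gap can be zero. This happens for the GHZ and W states, and whenever the actual bond dimensions are at most $\sqrt\chi$. The methods used in practice to adapt a tree to a state~\cite{BG14,Hikihara23} come with no guarantee. For the algebraic analogue, in which one seeks the variable order of a read-once oblivious branching program and may evaluate the tensor, Bhargava, Dutta, Ghosh and Tengse~\cite{BDGT24} gave an efficient algorithm for generic inputs and a $2^{O(n)}$ time algorithm for arbitrary inputs. They also showed that finding an optimal order is NP-hard.

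To our knowledge, then, every previous algorithm that learns all states of constant width from copies takes time $2^{\Omega(n)}$. Is small width by itself enough for a much faster algorithm? We show that it is. Throughout, the local dimension $d$ satisfies $2\le d\le\chi$, which can always be arranged by increasing $\chi$.

\begin{theorem}\label{thm:main}
There is a quantum algorithm that is given $\chi$, $\eps\in(0,1)$, and copies of an $n$-qudit pure state $\psi$ of width at most $\chi$, and does the following with probability at least $0.99$. It outputs a binary tree and a tensor network of bond dimension at most $\chi^6$ on that tree, whose state is within trace distance $\eps$ of $\psi$. The running time and the number of copies are $(n/\eps)^{\poly(\chi,\log n)}$.
\end{theorem}

The running time is quasi-polynomial whenever $\chi$ is polylogarithmic in $n$. We do not achieve polynomial time, and we have not tried to optimize the polynomial in the exponent.

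The algorithm maintains a partition of the sites into clusters of approximate Schmidt rank at most $\chi^4$. Without a gap, these clusters need not resemble subtrees of the hidden tree, and a single cluster may be scattered all over it. So the algorithm must be able to cut clusters apart as well as merge them. Algorithms for branch-width do this using submodularity~\cite{OS06,FK22}, which is not available here. The logarithm of the Schmidt rank is not submodular. The entanglement entropy is submodular, but it cannot be estimated efficiently on sets where it is large, and it gives too little control of the small Schmidt coefficients.

We use monogamy of entanglement instead. We show that each cluster has $\poly(\chi)$ \emph{marks} in the hidden tree, and that the sites of the cluster in any unmarked region of the tree can be removed from that region without increasing its approximate rank. We then show that any number of clusters can be removed at once, because an increase in rank would already be caused by $\poly(\chi)$ of them. These two facts imply that every partition with many clusters can be improved, with respect to a simple potential, by repartitioning the union of $\poly(\chi,\log n)$ clusters. Such a union has small enough rank to be learned by tomography, and the improvement is then found by dynamic programming. Improving a decomposition by dynamic programming over the decomposition itself is a familiar idea for graph width parameters~\cite{BK96,FK22}.

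\medskip\noindent\textbf{Approximate width:} The proof does not need the ranks to be exact.

\begin{theorem}\label{thm:robust}
There is a polynomial $p$ such that the conclusion of Theorem~\ref{thm:main} holds for every pure state $\psi$ within Euclidean distance $\eps\, 2^{-p(\chi,\log n)}$ of a state of width at most $\chi$.
\end{theorem}

\noindent\textbf{Unknown orderings and unknown graphs:} Theorem~\ref{thm:main} also applies to networks on other graphs, and it yields a tester for width.

\begin{corollary}\label{cor:apps}
Each of the following can be done with probability at least $0.9$ from copies of a pure state $\psi$.
\begin{enumerate}
\item If $\psi$ is a matrix product state of bond dimension $\chi$ in an unknown order, find an order and a matrix product state of bond dimension $n^{O(\log\chi)}$ in that order that is $\eps$-close to $\psi$, in time $(n/\eps)^{\poly(\chi,\log n)}$.
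\item If $\psi$ is a tensor network state of bond dimension $\chi$ on an unknown graph of maximum degree $\Delta\ge 1$ and treewidth $w\ge1$, find a tree tensor network of bond dimension $\chi^{O(\Delta w)}$ that is $\eps$-close to $\psi$, in time $(n/\eps)^{\poly(\chi^{\Delta w},\log n)}$.
\item Decide whether $\psi$ has width at most $\chi$ or is $\eps$-far from every state of width at most $\chi^6$, in time $(n/\eps)^{\poly(\chi,\log n)}$.
\end{enumerate}
\end{corollary}

\noindent\textbf{Organization:} Section~\ref{sec:prelim} fixes notation and recalls tomography on a known tree. Section~\ref{sec:move} proves the facts about approximate Schmidt rank that replace submodularity. Section~\ref{sec:improve} uses them to show that a partition with many clusters has many local improvements. Section~\ref{sec:algorithm} gives the algorithm and proves Theorems~\ref{thm:main} and~\ref{thm:robust}. Section~\ref{sec:apps} proves Corollary~\ref{cor:apps}, and Section~\ref{sec:conclusion} lists the questions that remain.

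\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $V$ be the set of $n\ge2$ sites. For $S\subseteq V$, let $\cH_S=(\C^d)^{\otimes S}$, with $\cH_\emptyset=\C$. The unknown state is a unit vector $\psi\in\cH_V$. For matrices, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ are the operator, Frobenius and trace norms. A \emph{contraction} is a linear map of operator norm at most $1$. Arithmetic operations and two-qudit gates have unit cost, and $\log$ is to base $2$.

Let $\varphi$ be a vector, not necessarily normalized, in a tensor product that has $\cH_S$ as a factor. We write $\varphi_S$ for its reduced operator on $S$. We write $t_r(S;\varphi)$ for the Euclidean distance from $\varphi$ to the set of vectors of Schmidt rank at most $r$ between $S$ and everything else. For a positive semidefinite operator $\rho$, let $\tau_r(\rho)$ be the sum of all but its $r$ largest eigenvalues. Equivalently, $\tau_r(\rho)$ is the minimum of $\tr((I-\Pi)\rho)$ over projectors $\Pi$ of rank at most $r$. We use the following standard facts freely.
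\begin{itemize}
\item $t_r(S;\varphi)^2=\tau_r(\varphi_S)$, and this value is the same for the two sides of the cut.
\item $t_r(S;\varphi)$ is $1$-Lipschitz in $\varphi$. It does not increase when a contraction is applied to either side.
\item $\tau_r$ is homogeneous, superadditive, and monotone in the positive semidefinite order.
\end{itemize}

We abbreviate $t_r(S)=t_r(S;\psi)$, and call $S$ \emph{$(r,\delta)$-thin} if $t_r(S)\le\delta$. Single sites are $(\chi,0)$-thin, and $V$ is $(1,0)$-thin. A \emph{hierarchy} on a set $C\subseteq V$ is a rooted tree whose leaves are the sites of $C$ and whose internal nodes have two children. We identify a node with the set of sites below it. A hierarchy is $(r,\delta)$-thin if all its nodes are.

\subsection{Tomography on a Known Tree}

Fix a hierarchy on $C$ and an integer $r\ge d$. An \emph{$r$-encoder} assigns to every node $D$ an isometry $W_D:\C^{r_D}\to\cH_D$ with $r_D\le r$. At a leaf, $W_D$ is the identity. At a node with children $D_1$ and $D_2$,
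\[
W_D=(W_{D_1}\otimes W_{D_2})E_D
\]
for an isometry $E_D$. The encoder is stored as the list of small matrices $E_D$. The next lemma is the usual leaves-to-root truncation~\cite{Grasedyck10,Cramer10,CMS26}. We include the proof for completeness.

\begin{lemma}\label{lem:encoder}
Consider a hierarchy on $C$ with $N$ internal nodes, and a vector $\varphi$ with $t_r(D;\varphi)\le\delta$ for every node $D$.
\begin{enumerate}
\item[(a)] There is an $r$-encoder with $\|\varphi\|^2-\|W_C^*\varphi\|^2\le N\delta^2$. This remains true if some leaves hold no site.
\item[(b)] If $\varphi=\psi$, then an $r$-encoder with $1-\|W_C^*\psi\|^2\le2N\delta^2$ can be learned with probability $1-\beta$ in time $\poly(n,r,1/\delta,\log(1/\beta))$. If $C=V$, we may require $r_V=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\loss(D)=\|\varphi\|^2-\|W_D^*\varphi\|^2$, which is zero at the leaves. At an internal node, put $W=W_{D_1}\otimes W_{D_2}$ and $\omega=W^*\varphi_DW$, so that $\tau_r(\omega)\le\delta^2$. Commuting projectors satisfy $I-\Pi_1\Pi_2\preceq(I-\Pi_1)+(I-\Pi_2)$. Hence
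\[
\loss(D)\le\loss(D_1)+\loss(D_2)+\tr\big((I-E_DE_D^*)\,\omega\big).
\]
For (a), take the columns of $E_D$ to be the top $r$ eigenvectors of $\omega$, or all of them if there are fewer. The last term is then at most $\delta^2$.

For (b), the map $W^*$ is one outcome of a known circuit of size $\poly(n,r)$. Running this circuit on copies of $\psi$ and estimating entries gives a Hermitian $\hat\omega$ with $\|\hat\omega-\omega\|_1\le\delta^2/2$. Using the top eigenvectors of $\hat\omega$ makes the last term at most $2\delta^2$. At the node $V$, one eigenvector suffices because $t_1(V)=0$.
\end{proof}

It therefore suffices to find a thin hierarchy on $V$.

\section{Moving Sites Across a Cut of Low Schmidt Rank}\label{sec:move}

This section gives several ways to obtain new thin sets from old ones. Nothing in it uses the assumption that $\psi$ has small width. In every statement, the new error is \emph{linear} in the old error. This matters because the algorithm will apply these statements polylogarithmically many times in succession.

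\subsection{Intersections and Differences}

Cadney, Huber, Linden and Winter~\cite{CHLW14} proved the case $\delta=0$ of the following lemma. We obtain a robust version by volume sampling~\cite{DRVW06}.

\begin{lemma}\label{lem:boolean}
If $S$ is $(r,\delta)$-thin and $T$ is $(s,\delta)$-thin, then $S\setminus T$ and $S\cap T$ are $(rs,3\sqrt r\,\delta)$-thin.
\end{lemma}

\begin{proof}
Since $V\setminus T$ is also $(s,\delta)$-thin, it suffices to consider $S\setminus T$. View vectors in $\cH_V$ as matrices whose columns lie in $\cH_S$ and are indexed by the standard product basis of $\cH_{V\setminus S}$. Choose $X$ and $Y$ within distance $\delta$ of $\psi$, such that $X$ has matrix rank $k\le r$ and $Y$ has Schmidt rank at most $s$ across $T$. A column of $Y$ is obtained by fixing the values of individual sites, so it has Schmidt rank at most $s$ between $S\cap T$ and $S\setminus T$.

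Let $Q$ have $k$ orthonormal rows that span the row space of $X$. For a set $J$ of $k$ columns with $Q_J$ invertible, we have $X=X_JQ_J^{-1}Q$. Put $Z=Y_JQ_J^{-1}Q$. All columns of $Z$ lie in the span of $k$ columns of $Y$, so $Z$ has Schmidt rank at most $ks$ across $S\setminus T$. Moreover, $\|Z-X\|_2=\|(Y-X)_JQ_J^{-1}\|_2$.

Choose $J$ with probability $|\det Q_J|^2$. These numbers sum to $1$ by the Cauchy--Binet formula. Let $e$ be a row of $Y-X$, and let $Q^{(i)}$ be $Q$ with its $i$th row replaced by $e$. By Cramer's rule, the $i$th entry of $e_JQ_J^{-1}$ is $\det Q^{(i)}_J/\det Q_J$. Its expected squared modulus is at most
\[
\sum_J|\det Q_J^{(i)}|^2=\det\big(Q^{(i)}Q^{(i)*}\big)\le\|e\|^2,
\]
by Hadamard's inequality. Summing over $i$ and $e$ gives $\E\|Z-X\|_2^2\le k\|Y-X\|_2^2\le4r\delta^2$. So for some $J$, the vector $Z$ is within $\delta+2\sqrt r\,\delta$ of $\psi$.
\end{proof}

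\subsection{Redundant Sets}

Lemma~\ref{lem:boolean} multiplies ranks, so we can afford only a few nested applications of it. We now identify sets of sites that can be moved with no increase in rank. For $A\subseteq K$ and $u\in\cH_A$, let $\langle u|:\cH_K\to\cH_{K\setminus A}$ denote the partial inner product with $u$.

\begin{definition}
Let $U\subseteq\cH_K$ be a subspace of dimension $k\ge1$, let $A\subseteq K$, and let $u$ be a standard complex Gaussian vector in $\cH_A$, so that $\E\,uu^*=I$. The set $A$ is \emph{redundant} for $U$ if, with probability at least $1/2$,
\begin{equation}\label{eq:redundant}
\|\langle u|w\|^2\ge\frac{\|w\|^2}{100k}\qquad\text{for all }w\in U.
\end{equation}
\end{definition}

Informally, a redundant set can be measured at random without destroying any direction of $U$. The next lemma says that almost every set in a disjoint family is redundant. It is a form of monogamy of entanglement, and is close in spirit to the results on quantum Darwinism in~\cite{BPH15,QR21}. The idea of measuring the subsystems one at a time until the conditional state stops changing comes from those works and from~\cite{BH13}. Put $L(k)=(20k)^4$.

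\begin{lemma}\label{lem:monogamy}
Let $U\subseteq\cH_K$ have dimension $k$. In any family of pairwise disjoint subsets of $K$, fewer than $L(k)$ members fail to be redundant for $U$.
\end{lemma}

\begin{proof}
We show that among any $L=L(k)$ disjoint sets $A_1,\dots,A_L$, one is redundant. Let $J:\C^k\to\cH_K$ be an isometry onto $U$, and let $u_j\in\cH_{A_j}$ be independent standard complex Gaussians. Define
\[
M_j=\tfrac1k\,J^*(u_1u_1^*\otimes\cdots\otimes u_ju_j^*\otimes I)J,\qquad p_j=\tr M_j,\qquad \bar M_j=M_j/p_j.
\]
Then $M_0=I/k$, and $(M_j)$ is a martingale of positive semidefinite matrices. Given $x=(u_1,\dots,u_{j-1})$, we have $p_j=p_{j-1}\cdot u_j^*\mu_xu_j$ for some density matrix $\mu_x$ on $\cH_{A_j}$. In particular, $p_j>0$ almost surely. Expanding the square and using the martingale property,
\[
\E\big[p_j\|\bar M_j-\bar M_{j-1}\|_2^2\big]=\E\big[p_j\|\bar M_j\|_2^2\big]-\E\big[p_{j-1}\|\bar M_{j-1}\|_2^2\big].
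\]
The right-hand sides sum to at most $1$, so one of them is at most $1/L$. Fix such a $j$, and write $u=u_j$ and $y=u^*\mu_xu$. Since $\E p_j=1$, the Cauchy--Schwarz inequality gives $\E\|M_j-yM_{j-1}\|_2\le L^{-1/2}=1/(400k^2)$. Now average over $x$, and put
\[
G(u)=\E_xM_j=\tfrac1kJ^*(uu^*\otimes I)J,\qquad G'(u)=\E_x[\,yM_{j-1}].
\]
By Markov's inequality, $\|G(u)-G'(u)\|\le1/(100k^2)$ with probability at least $3/4$.

It remains to bound $G'(u)$ from below. Let $\theta=1/(24k)$. For every $x$,
\[
\Pr_u[y<\theta]\le e\,\E_ue^{-y/\theta}=\frac{e}{\det(I+\mu_x/\theta)}\le\frac{e}{1+1/\theta}\le3\theta.
\]
So the positive semidefinite matrix $B(u)=\E_x[\mathbf 1\{y<\theta\}M_{j-1}]$ has expected trace at most $3\theta=1/(8k)$. With probability at least $3/4$ its trace is at most $1/(2k)$, and then
\[
G'(u)\succeq\theta\,\big(I/k-B(u)\big)\succeq I/(48k^2).
\]
Both events hold with probability at least $1/2$. In that case $G(u)\succeq I/(100k^2)$, which is~\eqref{eq:redundant}.
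\end{proof}

For an $(r,\delta)$-thin set $K$, we fix a subspace $U_K\subseteq\cH_K$ of dimension at most $r$ such that $\psi$ is within $\delta$ of $U_K\otimes\cH_{V\setminus K}$. We call it the \emph{core} of $K$.

\begin{lemma}\label{lem:one}
\begin{enumerate}
\item[(a)] Let $A$ be redundant for a subspace $U\subseteq\cH_K$ of dimension at most $r$. Let $\varphi\in U\otimes\cH'$, and let $Z$ be a tensor factor of $\cH'$. Then $t_s(Z;\varphi)^2\le200r\cdot t_s(Z\cup A;\varphi)^2$ for every $s$.
\item[(b)] Let $K$ be $(r,\delta)$-thin, let $A\subseteq K$ be redundant for its core, and let $Z\subseteq V\setminus K$. If $Z\cup A$ is $(s,\delta)$-thin, then $Z$ is $(s,31\sqrt r\,\delta)$-thin.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi'$ be a vector closest to $\varphi$ among those of Schmidt rank at most $s$ across $Z\cup A$. For every $u\in\cH_A$, the vector $\langle u|\varphi'$ has Schmidt rank at most $s$ across $Z$. Hence
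\[
\E_u\,t_s(Z;\langle u|\varphi)^2\le\E_u\|\langle u|(\varphi-\varphi')\|^2=t_s(Z\cup A;\varphi)^2.
\]
Suppose that $u$ satisfies~\eqref{eq:redundant}. Applying~\eqref{eq:redundant} to $w=\langle z|\varphi$ for all $z\in\cH'$ shows that the reduced operator of $\langle u|\varphi$ on $\cH'$ is at least $1/(100r)$ times that of $\varphi$. The same then holds on $Z$, so $t_s(Z;\langle u|\varphi)^2\ge t_s(Z;\varphi)^2/(100r)$. This happens with probability at least $1/2$, which proves (a).

For (b), apply (a) to the projection of $\psi$ onto $U_K\otimes\cH_{V\setminus K}$. This gives $t_s(Z)\le\delta+\sqrt{200r}\cdot2\delta\le31\sqrt r\,\delta$.
\end{proof}

\subsection{Moving Many Sets at Once}

We will need to remove up to $n$ redundant sets from one side of a cut. Applying Lemma~\ref{lem:one} to each in turn would increase the error exponentially. The next lemma shows that we only have to pay for a few of them.

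\begin{lemma}\label{lem:witness}
Let $S,A_1,\dots,A_N$ be disjoint subsets of $V$, with $N\le n$, and let $s\ge1$. There is a set $J\subseteq[N]$ with $|J|<2L(s+1)$ such that
\[
t_s(S)\le2^{\poly(s,\log n)}\cdot t_s\Big(S\cup\bigcup_{j\notin J}A_j\Big).
\]
\end{lemma}

\begin{proof}
Put $k=s+1$ and $L=L(k)$. We first claim that for any disjoint sets $T,Z_1,\dots,Z_{2L}$, there is an index $j$ with
\begin{equation}\label{eq:step}
t_s(T)\le20k\cdot t_s(T\cup Z_j).
\end{equation}
Let $\rho=\psi_{V\setminus T}$ have eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, padded with zeros, and put $a_i=\lambda_{ik}$. For each $i$ with $a_i>0$, let $U_i$ be the span of the eigenvectors numbered $(i-1)k+1,\dots,ik$, and let $\Pi_i$ be the projector onto $U_i$. Then
\[
\rho\succeq\sum_ia_i\Pi_i\qquad\text{and}\qquad\sum_ia_i\ge\tau_s(\rho)/k.
\]
By Lemma~\ref{lem:monogamy}, at least half of the sets $Z_j$ are redundant for each $U_i$. So one of them, say $Z$, is redundant for subspaces $U_i$ that carry at least half of the weight $\sum_ia_i$.

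For such an $i$, let $w_1,\dots,w_k$ be an orthonormal basis of $U_i$. Apply Lemma~\ref{lem:one}(a) to $\sum_lw_l\otimes e_l\in U_i\otimes\C^k$, with the factor $\C^k$ and the redundant set $Z$. The reduced operator on $\C^k$ is the identity, and $\tau_s$ of it equals $1$. We obtain $1\le200k\cdot\tau_s(\tr_Z\Pi_i)$. Therefore
\[
t_s(T\cup Z)^2=\tau_s(\tr_Z\rho)\ge\sum_ia_i\,\tau_s(\tr_Z\Pi_i)\ge\frac{\tau_s(\rho)}{2k}\cdot\frac1{200k}=\frac{t_s(T)^2}{400k^2},
\]
which proves~\eqref{eq:step}.

Now start with $T=S$ and $J=[N]$. While $|J|\ge2L$, split $J$ into $2L$ blocks of size at least $\lfloor|J|/2L\rfloor\ge|J|/4L$, and let $Z_1,\dots,Z_{2L}$ be the corresponding unions of the sets $A_j$. Add to $T$ the union given by~\eqref{eq:step}, and delete its block from $J$. This stops after at most $4L\ln n$ steps, and each step loses a factor of $20k$.
\end{proof}

\begin{lemma}\label{lem:many}
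Let $\cQ$ be a family of disjoint $(r,\delta)$-thin sets with union $X$, and let $Y$ be $(s,\delta)$-thin. Suppose that $Y\cap C$ is redundant for the core of $C$, for every $C\in\cQ$. Then $Y\setminus X$ is $(s,\delta')$-thin and $Y\cap X$ is $(s^2,\delta')$-thin, where $\delta'=2^{\poly(r,s,\log n)}\delta$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:witness} to $S=Y\setminus X$ and the sets $Y\cap C$. It gives $t_s(Y\setminus X)\le2^{\poly(s,\log n)}t_s(Y')$, where $Y'$ is obtained from $Y$ by removing fewer than $2L(s+1)$ of the sets $Y\cap C$. Remove these one at a time. After $Y\cap C$ is removed, what remains is disjoint from $C$, so Lemma~\ref{lem:one}(b) applies with $K=C$. Hence $t_s(Y')\le(31\sqrt r)^{2L(s+1)}\delta$. This proves the first statement. The second follows from Lemma~\ref{lem:boolean}, since $Y\cap X=Y\setminus(Y\setminus X)$.
\end{proof}

\section{Improving a Partition into Thin Clusters}\label{sec:improve}

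From now on we assume that $V$ has a $(\chi,\delta_0)$-thin hierarchy $\cT$, which the algorithm does not know. The value of $\delta_0$ is chosen in Section~\ref{sec:algorithm}. Every error parameter $\delta$ below is at least $\delta_0$.

A natural way to look for a hierarchy is to start from single sites and keep merging clusters whose union is thin. Another is to list all thin sets and assemble a hierarchy from them. Both fail on very simple states.

\begin{example}
Place a Bell pair on every edge of a $3$-regular expander, with one qubit at each endpoint. This state has width $2$. The three qubits at a vertex have Schmidt rank $8$, so with $\chi=8$ a merging algorithm may form all these triples. Any hierarchy that has all the triples as nodes also has a node made of between one third and two thirds of them. By expansion, that node has Schmidt rank $2^{\Omega(n)}$.
\end{example}

\begin{example}
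In the GHZ state $(|0^n\rangle+|1^n\rangle)/\sqrt2$, all $2^n$ sets have Schmidt rank at most $2$.
\end{example}

We will therefore allow a more general move, which takes a few clusters and repartitions their union arbitrarily. We measure progress by the potential
\[
\Phi(\cP)=\sum_{C\in\cP}\big(1+\ln|C|\big),
\]
defined for any family $\cP$ of nonempty sets. We use the following parameters, all of which are $\poly(\chi,\log n)$:
\begin{gather*}
R=\chi^4,\qquad L=L(\chi^8),\qquad \Lambda=6\lceil\log(2n)\rceil+1,\qquad \ell=1+\ln n,\\
h=L\Lambda,\qquad q=3h,\qquad g=\lceil7hLq\ell\rceil,\qquad m=12hg.
\end{gather*}
We also fix a number $F=2^{\poly(\chi,\log n)}$, with $F\ge31n\chi^3$, that is large enough for Lemmas~\ref{lem:split} and~\ref{lem:cover}.

\subsection{Regions and Marks}

In this section we view $\cT$ as a graph with $2n-1$ vertices, and write $\cT_v$ for the vertex set of the subtree rooted at $v$. A \emph{region} is a single vertex, a subtree $\cT_v$, or a difference $\cT_v\setminus\cT_w$ where $w$ is a proper descendant of $v$. Every region $\sigma$ is connected. Let $V(\sigma)$ be the set of sites, that is, of leaves of $\cT$, that lie in $\sigma$. By Lemma~\ref{lem:boolean}, $V(\sigma)$ is $(\chi^2,3\chi\delta_0)$-thin. We need a standard balanced decomposition of a tree into regions, as in~\cite{AHLT05}.

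\begin{lemma}\label{lem:regions}
There is a rooted binary tree $\cD$ of regions, with at most $\Lambda$ levels, whose root is the whole of $\cT$ and whose leaves are the single vertices, such that every region of $\cD$ with at least two vertices is the disjoint union of its two children.
\end{lemma}

\begin{proof}
Let $\sigma$ be a region with at least two vertices. If $\sigma=\cT_v$, let $u$ be the lowest vertex of $\sigma$ with $|\cT_u|>|\sigma|/2$. If $\sigma=\cT_v\setminus\cT_w$, let $u$ be the lowest vertex on the path from $v$ to the parent of $w$ with $|\sigma\cap\cT_u|>|\sigma|/2$. Let $u_1,u_2$ be the children of $u$, where $w\in\cT_{u_1}$ in the second case.

Split off $\sigma\setminus\cT_u$, then $\sigma\cap\cT_{u_1}$, and then $\cT_{u_2}$, skipping empty sets. This leaves $\{u\}$ and uses at most three levels. All the parts and intermediate remainders are regions. Each part has at most $|\sigma|/2$ vertices, except possibly $\cT_{u_2}$ in the second case, and that part falls under the first case. So when we recurse on the parts, the size halves within six levels.
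\end{proof}

\begin{lemma}\label{lem:marks}
Let $K$ be $(s,\delta)$-thin with $s\le\chi^8$. There is a set of at most $L$ vertices of $\cT$, which includes the root, such that $K\cap V(\sigma)$ is redundant for the core of $K$ whenever the region $\sigma$ contains none of them.
\end{lemma}

\begin{proof}
Call a region $\sigma$ bad if $K\cap V(\sigma)$ is not redundant. While some bad region contains no selected vertex, pick such a region whose top vertex is deepest, and select that top vertex. Suppose that a region picked later meets a region picked earlier. The later one is connected and its top vertex is no deeper, so it contains the top vertex of the earlier one, which is a contradiction. Thus the picked regions are disjoint, and by Lemma~\ref{lem:monogamy} there are fewer than $L$ of them. Finally, select the root.
\end{proof}

We call these vertices the \emph{marks} of $K$. They are used only in the analysis. At most $h=L\Lambda$ regions of $\cD$ contain a mark of $K$.

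\subsection{Splitting a Thin Set}

Our first use of marks is to break a thin set into a few pieces whose rank is bounded by $R$, regardless of the rank we started with.

\begin{lemma}\label{lem:split}
Let $K$ be $(s,\delta)$-thin, with $s\le\chi^8$ and $|K|\ge2$. There is a rooted binary tree of nonempty sets, with root $K$ and at most $q$ leaves, in which every internal node is the disjoint union of its children, such that
\begin{enumerate}
\item every leaf is $(R,F\delta)$-thin and has at most $|K|/2$ sites, and
\item every node is $(s\chi^2,F\delta)$-thin.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a region of $\cD$ open if it has at least two vertices, and it contains either a mark of $K$ or more than half of the sites of $K$. The root is open, and so is the parent of any other open region. There are at most $h+\Lambda\le2h$ open regions. The open regions and their children therefore form a binary tree with at most $2h+1\le q$ leaves. Replace each region $\sigma$ of this tree by $K\cap V(\sigma)$, delete the empty sets, and suppress nodes with one child.

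The second property follows from Lemma~\ref{lem:boolean}. A leaf comes from a region $\sigma$ that is not open. If $\sigma$ is a single vertex, then the leaf is a single site and the first property is clear. Otherwise $\sigma$ contains at most half of $K$ and no mark of $K$. Lemma~\ref{lem:many}, with $\cQ=\{K\}$ and $Y=V(\sigma)$, then shows that the leaf is $(\chi^4,F\delta)$-thin.
\end{proof}

\subsection{Existence of Many Improvements}

Let $\cP$ be a partition of $V$ into $N>m$ clusters, each of which is $(R,\delta)$-thin. A \emph{group} is a family of at most $m$ clusters of $\cP$. We first cover $V$ by far fewer than $N$ thin sets, each of which lies inside one group.

\begin{lemma}\label{lem:cover}
There is a list of at most $6hN/m$ pairs $(S,\cG)$, where $\cG$ is a group and $S\subseteq\bigcup\cG$ is $(R,F\delta)$-thin, such that the sets $S$ cover $V$ and every cluster belongs to the groups of at most $2h$ pairs.
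\end{lemma}

\begin{proof}
For $\sigma\in\cD$, let $\cP(\sigma)$ be the family of clusters that have a mark in $\sigma$. Call $\sigma$ heavy if $|\cP(\sigma)|>m$. Each heavy region $\sigma$ creates the following pairs.
\begin{enumerate}
\item[(i)] For each child $\sigma'$ of $\sigma$, divide $\cP(\sigma)\setminus\cP(\sigma')$ into as few groups as possible. For each such group $\cG$, take $S=V(\sigma')\cap\bigcup\cG$.
\item[(ii)] For each child $\sigma'$ of $\sigma$ that is not heavy, take $\cG=\cP(\sigma')$ and $S=V(\sigma')\cap\bigcup\cG$.
\item[(iii)] If $\sigma$ is a single site $x$ whose cluster $C$ is in $\cP(\sigma)$, take $\cG=\{C\}$ and $S=\{x\}$.
\end{enumerate}
In (i), no cluster of $\cG$ has a mark in $\sigma'$, so $S$ is $(\chi^4,F\delta)$-thin by the second statement of Lemma~\ref{lem:many}. In (ii), $S$ is obtained from $V(\sigma')$ by removing all clusters that have no mark in $\sigma'$, so it is $(\chi^2,F\delta)$-thin by the first statement. In (iii), $S$ is a single site.

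To see that the sets cover $V$, let $x$ be a site in a cluster $C$. The root of $\cD$ contains a mark of every cluster, and so it is heavy. Let $\sigma$ be the smallest heavy region of $\cD$ that contains $x$ and has $C\in\cP(\sigma)$. If $\sigma=\{x\}$, then (iii) covers $x$. Otherwise, let $\sigma'$ be the child of $\sigma$ that contains $x$. If $C\notin\cP(\sigma')$, then (i) covers $x$. If $C\in\cP(\sigma')$, then $\sigma'$ is not heavy, and (ii) covers $x$.

A heavy region $\sigma$ creates at most $2(\lceil|\cP(\sigma)|/m\rceil+1)\le6|\cP(\sigma)|/m$ pairs. Their groups use only clusters of $\cP(\sigma)$, and use each at most twice. Every cluster belongs to $\cP(\sigma)$ for at most $h$ regions $\sigma$, which gives both counts.
\end{proof}

A \emph{$\gamma$-improvement} of a group $\cG$ is a partition of $\bigcup\cG$ into at most $2m$ nonempty $(R,\gamma)$-thin sets whose potential is at most $\Phi(\cG)-1$. We obtain improvements by making a set $S$ from Lemma~\ref{lem:cover} into a new cluster. Its removal shrinks many old clusters by a noticeable fraction, and by monogamy it damages only a few of them.

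\begin{lemma}\label{lem:improve}
There is a list of at least $N/2m$ groups, with repetitions allowed, such that every group in the list has an $F^3\delta$-improvement and every cluster occurs in at most $2h$ of them.
\end{lemma}

\begin{proof}
Take the pairs of Lemma~\ref{lem:cover}. Every cluster $C$ is covered by the sets of at most $2h$ pairs, so we can assign it to a pair $(S,\cG)$ with $C\in\cG$ and $|C\cap S|\ge|C|/2h$. Call a pair rich if at least $g$ clusters are assigned to it. The other pairs receive at most $g\cdot6hN/m=N/2$ clusters in total. No pair receives more than $m$ clusters, so at least $N/2m$ pairs are rich. We show that the group of a rich pair $(S,\cG)$ has an $F^3\delta$-improvement.

The sets $C\cap S$, for $C\in\cG$, are disjoint subsets of the $(R,F\delta)$-thin set $S$. Call $C$ typical if $C\cap S$ is redundant for the core of $S$. By Lemma~\ref{lem:monogamy}, fewer than $L$ clusters of $\cG$ are not typical. If $C$ is typical, then Lemma~\ref{lem:one}(b), with $K=S$, $A=C\cap S$ and $Z=C\setminus S$, shows that $C\setminus S$ is $(R,F^2\delta)$-thin. If $C$ is not typical, then $C\setminus S$ is $(\chi^8,F^2\delta)$-thin by Lemma~\ref{lem:boolean}. By Lemma~\ref{lem:split}, it can then be partitioned into at most $q$ sets that are $(R,F^3\delta)$-thin. (A set with at most one site needs no splitting.)

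The new partition consists of $S$, the nonempty sets $C\setminus S$ for typical $C$, and the pieces of the other sets $C\setminus S$. It has at most $1+m+Lq\le2m$ parts. The set $S$ and the pieces contribute at most $(1+Lq)\ell$ to its potential. Replacing a typical $C$ by $C\setminus S$ never raises the potential. It lowers the potential by at least $1/2h$ if $C$ is assigned to this pair, including when $C\setminus S$ is empty. So the potential drops by at least
\[
\frac{g-L}{2h}-(1+Lq)\ell\ \ge\ 3Lq\ell-2Lq\ell\ \ge\ 1.\qedhere
\]
\end{proof}

\section{Quasi-Polynomial Time Tomography on an Unknown Tree}\label{sec:algorithm}

There are only $n^{O(m)}$ groups, so the algorithm can try all of them. However, a group may contain $\Omega(n)$ sites, so it cannot try all repartitions of a group. To search among these, we keep a thin hierarchy on every cluster. Throughout this section, $r=\chi^6$, and all error parameters passed to subroutines are at most $1$.

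\subsection{Searching Inside a Group}

A \emph{pattern} for a set $K$ consists of positive integers $n_1,\dots,n_k$ with sum $|K|$, where $k\le2m$, and at most $2k$ constraints $(I,s_I)$ with $I\subseteq[k]$ and $s_I\le r$. A partition $K_1,\dots,K_k$ of $K$ \emph{matches} the pattern with error $\gamma$ if $|K_i|=n_i$ for all $i$, and $K_I=\bigcup_{i\in I}K_i$ is $(s_I,\gamma)$-thin for every constraint.

The next lemma uses dynamic programming over a net of tensors. This technique was used in~\cite{AAI10,SC10,CC26} to optimize over states on a fixed network. Here we use it to choose a partition of the sites.

\begin{lemma}\label{lem:search}
There is a procedure \textsc{Search} whose input is a parameter $\delta$, at most $m$ disjoint sets $C_j$ with $(r,\delta)$-thin hierarchies, a set $K\subseteq\bigcup_jC_j$, and a pattern for $K$. It runs in time $(n/\delta)^{\poly(\chi,\log n)}\poly(\log(1/\beta))$, and with probability at least $1-\beta$ the following hold.
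\begin{enumerate}
\item If it returns a partition, then this partition matches the pattern with error $F\delta$.
\item If some partition matches the pattern with error $\delta$, then it returns a partition.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A classical model.} Let $X=\bigcup_jC_j$. Learn an $r$-encoder on each hierarchy by Lemma~\ref{lem:encoder}(b), and put $W=\bigotimes_jW_{C_j}$. Then $\|\psi-WW^*\psi\|^2\le2n\delta^2$. The matrix $\omega=W^*\psi_XW$ has dimension at most $r^m$. By estimating its entries, find a positive semidefinite $\hat\omega$ with $\|\hat\omega-\omega\|_1\le\delta^2$. No further copies of $\psi$ are used.

Let $z$ be the purification of $\hat\omega$ whose coefficient matrix is $\sqrt{\hat\omega}$, and put $\varphi=(W\otimes I)z$. Note that $\|\varphi\|\le2$. The Powers--St{\o}rmer inequality~\cite{PS70} states that $\|\sqrt{\hat\omega}-\sqrt\omega\|_2^2\le\|\hat\omega-\omega\|_1$. So $\varphi$ is within $\delta$ of a vector that has the same reduced operator on $X$ as $WW^*\psi$. Hence
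\begin{equation}\label{eq:model}
|t_s(S;\varphi)-t_s(S)|\le3\sqrt n\,\delta\qquad\text{for all }S\subseteq X\text{ and all }s.
\end{equation}

\emph{The dynamic program.} Put $b=r^2$ and $\eta=\delta^2/(24n)$. For a node $D$ of one of the hierarchies and a set $A\subseteq D$, a \emph{compression} of $A$ at $D$ is a map
\[
T=(P\otimes Q)W_D:\ \C^{r_D}\to\C^b\otimes\C^b,
\]
where $P:\cH_A\to\C^b$ and $Q:\cH_{D\setminus A}\to\C^b$ are contractions. Only the small matrix $T$ is stored. Suppose that $T_1,T_2$ are compressions of $A_1,A_2$ at the children of $D$, and that $P',Q':\C^b\otimes\C^b\to\C^b$ are contractions. Then
\begin{equation}\label{eq:combine}
T=(P'\otimes Q')(T_1\otimes T_2)E_D
\end{equation}
is a compression of $A_1\cup A_2$ at $D$, where $P'$ acts on the first outputs of $T_1$ and $T_2$, and $Q'$ acts on their second outputs. Fix a set of $(b/\eta)^{O(b^3)}$ contractions that is an $\eta$-net, in operator norm, for the possible maps $P'$ and $Q'$.

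We compute a table at each node $D$. An entry consists of a labeling of $D\cap K$ by $[k]$ and, for each constraint $I$, a compression $T_I$ of the set of sites of $D$ with label in $I$. At a leaf, we include every labeling, and take $P$ and $Q$ to be the standard inclusions into $\C^b$. At an internal node, we apply~\eqref{eq:combine} to every pair of entries of the children, with every choice of $P',Q'$ from the net for each constraint. We then prune the table. Divide the space of matrices into grid cells of diameter at most $\eta$. Among entries that have the same number of sites of each label, and whose maps $T_I$ lie in the same cells, keep only one. At most $(nr/\delta)^{O(r^5k)}$ entries remain.

Finally, try every way of choosing one entry at each root $C_j$ such that the total number of sites with label $i$ is $n_i$ for all $i$. For each constraint $I$, compute
\[
\xi_I=\Big(\bigotimes_jT_{I,j}\otimes \mathrm{id}\Big)z,
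\]
where $T_{I,j}$ is the map in the entry chosen at $C_j$. Let $v_I$ be the sum of the $s_I$ largest eigenvalues of the reduced operator of $\xi_I$ on the first outputs of all the $T_{I,j}$. Return the partition given by the labels if
\begin{equation}\label{eq:accept}
\|\varphi\|^2-v_I\le100n^2r\delta^2\qquad\text{for every constraint }I.
\end{equation}
All vectors here have dimension $r^{O(m)}$, so the running time is as claimed.

\emph{Proof of the first property.} The vector $\xi_I$ is obtained from $\varphi$ by applying a contraction to $K_I$ and a contraction to the rest. This cannot increase any Schmidt coefficient, so $v_I\le\|\varphi\|^2-t_{s_I}(K_I;\varphi)^2$. By~\eqref{eq:accept} and~\eqref{eq:model}, we get $t_{s_I}(K_I)\le13n\sqrt r\,\delta\le F\delta$.

\emph{Proof of the second property.} Fix a partition that matches with error $\delta$, and fix a constraint $I$. For every node $D$, Lemma~\ref{lem:boolean} and~\eqref{eq:model} give
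\[
t_b(D\cap K_I;\varphi),\ t_b(D\setminus K_I;\varphi)\ \le\ 3\sqrt r\,\delta+3\sqrt n\,\delta\ \le\ 6\sqrt{nr}\,\delta.
\]
Apply Lemma~\ref{lem:encoder}(a) to $\varphi$ twice on each hierarchy, once with the node sets $D\cap K_I$ and once with the node sets $D\setminus K_I$. Take the adjoints of the resulting $b$-encoders, padded with zeros, as the maps $P$ and $Q$. This defines an ideal compression of $D\cap K_I$ at every node $D$. The ideal compressions agree with table entries at the leaves, and they satisfy~\eqref{eq:combine} for some contractions $P',Q'$ that need not lie in the net.

Let $\xi_I^\circ$ and $v_I^\circ$ be computed from the ideal compressions. The losses of the encoders add up, so $\|\varphi\|^2-\|\xi_I^\circ\|^2\le2n\cdot36nr\delta^2$. Since contractions do not increase $t_{s_I}$, we also have $\|\xi_I^\circ\|^2-v_I^\circ\le t_{s_I}(K_I;\varphi)^2\le16n\delta^2$. Thus $\|\varphi\|^2-v_I^\circ\le88n^2r\delta^2$.

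Let $N_D$ be the number of internal nodes in the subtree of $D$. We claim that the table at $D$ has an entry with the same label counts as the fixed partition has on $D$, all of whose maps are within $3\eta N_D$ of the ideal ones. This follows by induction. All factors in~\eqref{eq:combine} are contractions, so the errors of the children add, rounding $P'$ and $Q'$ to the net costs $2\eta$, and pruning costs $\eta$. Choose these entries at the roots. Then $\|\xi_I-\xi_I^\circ\|\le6\eta n$, and so $|v_I-v_I^\circ|\le24\eta n=\delta^2$. Hence~\eqref{eq:accept} holds.
\end{proof}

The same procedure lets us equip every new cluster with a hierarchy.

\begin{lemma}\label{lem:build}
There is a procedure \textsc{Build} whose input is a parameter $\delta$, at most $m$ disjoint sets with $(r,\delta)$-thin hierarchies, and a nonempty $(R,\delta)$-thin subset $K$ of their union. It makes $n^{\poly(\chi,\log n)}$ calls to \textsc{Search}. If none of them errs, it returns an $(r,F^{2\log n}\delta)$-thin hierarchy on $K$.
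\end{lemma}

\begin{proof}
There is nothing to do if $|K|=1$. Otherwise, enumerate all binary trees with at most $q$ leaves, and all assignments of positive sizes to the leaves that are at most $|K|/2$ and sum to $|K|$. Each choice defines a pattern, which requires rank $R$ for each leaf and rank $r=R\chi^2$ for the union of the leaves below each internal node. By Lemma~\ref{lem:split}, one of these patterns is matched with error $F\delta$. So \textsc{Search}, run with parameter $F\delta$, returns a partition that matches one of them with error $F^2\delta$.

Use the corresponding tree as the top of the hierarchy. Recurse on each part with parameter $F^2\delta$, keeping the same input hierarchies. The sizes halve each time, so the recursion has depth at most $\log n$.
\end{proof}

\subsection{The Local Search}

Algorithm~\ref{alg:main} improves many disjoint groups in each round. The error therefore grows with the number of rounds, and not with the number of improvements. Put
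\[
\Gamma=F^{4+2\log n},\qquad T=\lceil4hm^2\ell^2\rceil,\qquad\delta_0=\frac{\eps}{2n\,\Gamma^{T+1}}=\eps\,2^{-\poly(\chi,\log n)}.
\]

\begin{algorithm}[htp]
\SetAlgoLined
Let $\cP$ be the partition of $V$ into single sites, and let $\delta=\delta_0$\;
\While{$|\cP|>m$}{
  \For{each group $\cG$ of the partition with which this round began}{
    \If{no cluster of $\cG$ has been replaced in this round}{
      For all sizes $n_1,\dots,n_k$ with $k\le2m$, sum $|\bigcup\cG|$, and $\sum_i(1+\ln n_i)\le\Phi(\cG)-1$, run \textsc{Search} on $K=\bigcup\cG$ with parameter $F^3\delta$ and the constraints $(\{i\},R)$ for $i\in[k]$\;
      If some call returns a partition, run \textsc{Build} on each of its parts with parameter $F^4\delta$ and the hierarchies of $\cG$, and replace $\cG$ by these parts in $\cP$\;
    }
  }
  Set $\delta\leftarrow\Gamma\delta$\;
}
Run \textsc{Build} on $K=V$ with parameter $\delta$ and the hierarchies of $\cP$\;
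Learn an $r$-encoder with $r_V=1$ on the resulting hierarchy, and output it\;
\caption{Learning a tree tensor network on an unknown tree}\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:robust}]
If $\psi$ is within $\delta_0$ of a state of width at most $\chi$, then $V$ has a $(\chi,\delta_0)$-thin hierarchy. So the assumption of Section~\ref{sec:improve} holds in both theorems. Suppose for now that no subroutine errs.

At the start of each round, every cluster is $(R,\delta)$-thin and has an $(r,\delta)$-thin hierarchy. This is clear for single sites. A cluster created during a round is $(R,F^4\delta)$-thin by Lemma~\ref{lem:search}, and its hierarchy is $(r,\Gamma\delta)$-thin by Lemma~\ref{lem:build}. So the invariant is maintained. Note that the ranks $R$ and $r$ never grow.

Consider a round that begins with $N>m$ clusters, and take the list of groups from Lemma~\ref{lem:improve}. If a group in the list is still intact when its turn comes, then it is replaced, by Lemma~\ref{lem:search}. So every group in the list shares a cluster with a group that is replaced in this round. A replaced group shares a cluster with at most $2hm$ groups of the list. Hence at least $N/(4hm^2)$ groups are replaced, and each replacement lowers the potential by at least $1$. Since $\Phi(\cP)\le N\ell$ at the start of the round, the round multiplies the potential by at most $1-1/(4hm^2\ell)$.

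The potential starts at $n$ and is always at least $1$, so there are at most $T$ rounds. In particular, no error parameter exceeds $\Gamma^{T+1}\delta_0=\eps/2n$. When the loop ends there are at most $m$ clusters, and $V$ is $(1,0)$-thin. So \textsc{Build} returns an $(r,\eps/2n)$-thin hierarchy on $V$. By Lemma~\ref{lem:encoder}(b), the final encoder describes a unit vector $\hat\psi=W_V$ with
\[
1-|\langle\hat\psi,\psi\rangle|^2\le2n(\eps/2n)^2\le\eps^2.
\]
Thus $\hat\psi$ is within trace distance $\eps$ of $\psi$. The matrices $E_D$ form a tensor network for $\hat\psi$ of bond dimension at most $r=\chi^6$.

Each round considers $n^{O(m)}$ groups and $n^{O(m)}$ size vectors for each group. So there are $n^{\poly(\chi,\log n)}$ calls to \textsc{Search} in total, including those made by \textsc{Build}. Taking $\beta=n^{-\poly(\chi,\log n)}$ makes the total failure probability at most $0.01$. Each call takes time $(n/\delta_0)^{\poly(\chi,\log n)}=(n/\eps)^{\poly(\chi,\log n)}$, which also bounds the number of copies that it uses.
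\end{proof}

\section{Unknown Orderings, Unknown Graphs, and Testing}\label{sec:apps}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
For the first part, the prefixes of the hidden order and the single sites form a hierarchy, so $\psi$ has width at most $\chi$. Apply Theorem~\ref{thm:main}, and order the sites by a depth-first traversal of the output tree that visits the larger child first. The prefix ending at a site $x$ consists of $x$ together with one node for each time the path from the root to $x$ enters a second child. The size halves at each such step, so there are at most $\log n$ of these nodes. Schmidt rank is submultiplicative under disjoint unions. Hence every prefix has Schmidt rank at most $\chi^{1+6\log n}=n^{O(\log\chi)}$ in $\hat\psi$. Taking the tree edges above these nodes as the bond after $x$ gives the matrix product state explicitly.

For the second part, Markov and Shi~\cite{MS08} showed that a graph of maximum degree $\Delta$ and treewidth $w$ can be contracted, one edge at a time, so that every merged vertex has degree at most $\Delta(w+1)$. The merged vertex sets, with the connected components joined arbitrarily at the top, form a hierarchy. At most $\Delta(w+1)$ edges of the graph leave any node. So $\psi$ has width at most $\chi^{\Delta(w+1)}$, and Theorem~\ref{thm:main} applies.

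For the third part, run Algorithm~\ref{alg:main} with accuracy $\eps/2$. Reject if it exceeds its time bound or produces no output. Any output $\hat\psi$ has width at most $\chi^6$, and its encoder gives a circuit that prepares it. Use the inverse of this circuit to estimate $1-|\langle\hat\psi,\psi\rangle|^2$ to within $\eps^2/4$, and accept if the estimate is at most $\eps^2/2$. If $\psi$ has width at most $\chi$, the true value is at most $\eps^2/4$ with probability $0.99$. If $\psi$ is $\eps$-far from every state of width at most $\chi^6$, the true value is at least $\eps^2$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We showed that every state of polylogarithmic width can be learned from copies in quasi-polynomial time, together with a tree on which it has small bond dimension. The main remaining question is whether polynomial time is possible for constant $\chi$. Our algorithm misses this in two ways. It searches exhaustively over groups of polylogarithmic size, and its error grows by a polynomial or larger factor in each of polylogarithmically many rounds. The second loss is also why it uses quasi-polynomially many copies, and why Theorem~\ref{thm:robust} tolerates only a very small perturbation. It would also be interesting to know whether the exponential dependence on $\poly(\chi)$ is necessary, and how far the output bond dimension $\chi^6$ can be reduced.

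\end{document}
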